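\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Gibbs samplers on sparse polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Gibbs sampler on a sparse polytope in $\R^n$ with bounded integer data has worst-case mixing time of order $n\log n$, provided that a tight constraint can always be released by nearby moves. The target may be any log-concave density with a local Lipschitz potential. No weak dependence, strong convexity or monotonicity is assumed. For translation-invariant systems on $\mathbb Z^d$ this gives a dichotomy: either the sampler can be trapped in a face, or it mixes in order $n\log n$ steps on all large tori, at every temperature. The proof cuts an optimal transport map into local pieces along the clusters of nearly tight constraints.
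\end{abstract}

\section{Introduction}\label{sec1}

How long must a Gibbs sampler run on a high-dimensional convex set before its output can be trusted? Smith \cite{Smith} proved Aldous's conjecture that order $n\log n$ steps suffice on the $n$-simplex, and offered that analysis as a first step toward more complicated convex sets. Sharp results have since been obtained for other walks on the simplex \cite{CLL,Two}. Their proofs rely on its exact structure.

The general theory gives far larger bounds. Polynomial mixing of the coordinate sampler on a convex body was proved in \cite{LV,NS} from a warm start and in \cite{NRS} from a cold start. For a body containing a unit ball, Kook and Vempala \cite{KV} bound the relaxation time by $O(n^3)$ times the Poincar\'e constant, and a cold start costs a further factor of $n$. Ascolani, Lavenant and Zanella \cite{ALZ} prove entropy contraction at the optimal rate for strongly log-concave targets. They need the interaction to be smooth, which rules out hard constraints between coordinates.

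Such constraints can stop the sampler altogether. Diaconis, Lebeau and Michel \cite{DLM} call a set of directions \emph{weakly incoming} if, at every boundary point of the polytope, one of them lowers the number of tight constraints. They show that this is the condition for the Metropolis version of the sampler to have a spectral gap, and they find its rate of convergence as the step size tends to zero on a fixed polytope. We prove that, on sparse polytopes, a local form of the same qualitative condition already forces the optimal dependence on the dimension.

Let
\[
K=\{x\in\R^n : s_a(x)\ge 0 \mbox{ for all } a\in\cA\}
\]
be bounded with nonempty interior, where the \emph{slacks} $s_a$ are distinct nonconstant affine functions. Constraint $a$ is \emph{tight} at $x$ if $s_a(x)=0$. Let $V$ be a convex function on $K$, given as a finite sum of terms, and let $\mu$ be the probability measure on $K$ with density proportional to $e^{-V}$. Let $\cM$ be a finite set of nonzero vectors, called \emph{moves}, containing the coordinate vectors $e_1,\ldots,e_n$. A step of the Gibbs sampler chooses $v\in\cM$ uniformly and draws $X_{t+1}$ from the chord $K\cap(X_t+\R v)$, with density proportional to $e^{-V}$. We write $P$ for its kernel and
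\[
d_x(t)=\sup_{A\subset K}\bigl|P^t(x,A)-\mu(A)\bigr|
\]
for the total variation distance to stationarity. The basic case is $V=0$ and $\cM=\{e_1,\ldots,e_n\}$.

Form a graph $G$ on $[n]$ by joining two coordinates when they occur together in a constraint, a move or a term of $V$. Distances between constraints, moves and sets of coordinates are the distances in $G$ between their supports. Our assumptions involve three positive integers $\Delta$, $L$ and $r$.
\begin{itemize}
\item[(A1)] The degrees of $G$ are at most $\Delta$. The coefficients of the slacks, including their constant terms, and the entries of the moves are integers of absolute value at most $L$. Also $|V(x)-V(y)|\le L\|x-y\|_1$ on $K$.
\item[(A2)] Whenever $a$ is tight at $x\in K$, some polygonal path in $K$ leads from $x$ to a point where $a$ is not tight, and each of its segments is parallel to a move within distance $r$ of $a$.
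\end{itemize}

\begin{theorem}[Mixing time on sparse polytopes]\label{main}
Assume {\rm(A1)} and {\rm(A2)}. There are $C,c>0$, depending only on $\Delta,L,r$, such that for all $x\in K$ and $0<\varepsilon<\frac12$,
\[
d_x(t)\le\varepsilon\qquad\mbox{for all } t\ge Cn\log(n/\varepsilon),
\]
and the spectral gap of $P$ is at least $c/n$. In the other direction, for all $x\in K$,
\[
d_x(t)\ge 1-Cn^{-1/2}\qquad\mbox{for all } t\le cn\log n.
\]
\end{theorem}

None of $\Delta,L,r$ has to be small, and $G$ may be an expander. Thus the theorem holds at every temperature, in contrast with optimal mixing for discrete spin systems \cite{CLV}, which can break down at a phase transition. Section~\ref{sec7} checks (A2) for several families of polytopes. Some such hypothesis is needed: mixing in $O(n\log n)$ steps implies (A2) with $r=O(\log n)$, and that weaker condition is not sufficient.

On a lattice, (A2) follows from the absence of one obvious obstruction. Place finitely many variables in $[0,L]$ at each site of $\mathbb Z^d$. Take all translates of finitely many constraints and moves with integer data and finite support, including these bounds and the coordinate moves. Take also all translates of finitely many local convex Lipschitz potential terms. Suppose that the constraints can be satisfied. A \emph{trap} is a feasible configuration which has a tight constraint, and from which no step along a single move releases any tight constraint. A sampler started at a trap almost surely keeps the same tight constraints at every update.

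\begin{theorem}[Lattice dichotomy]\label{dich}
Either the system has a trap, or the conclusions of Theorem~\ref{main} hold on all sufficiently large tori $(\mathbb Z/k\mathbb Z)^d$, with constants independent of $k$.
\end{theorem}

The constants produced by our proof are very large. We also note that (A1) excludes long constraints, so the simplex itself and large contingency tables are outside the scope of these theorems.

The upper bound of Theorem~\ref{main} occupies Sections~\ref{sec2}--\ref{sec5}. Section~\ref{sec6} contains the lower bounds, and Section~\ref{sec7} gives examples and proves Theorem~\ref{dich}.

\section{Notation, basic lemmas and strategy}\label{sec2}

Constants depend only on $\Delta,L,r$ and on any parameter shown as a subscript. The letters $C$ and $c$ may change from line to line. By (A1), each coordinate occurs in at most $C$ constraints and moves, so $N=|\cM|$ lies between $n$ and $Cn$. The support of a constraint or a move is a clique of $G$. A constraint \emph{crosses} $B\subset[n]$ if its support meets both $B$ and $B^c$. For a vector $u$, let $u_B$ agree with $u$ on $B$ and vanish elsewhere.

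We write $E$ for expectation under $\mu$, $E_v$ for conditional expectation given the chord in direction $v$, and $E_B$ for conditional expectation given the coordinates outside $B$. Fixing those coordinates defines a \emph{$B$-slice} of $K$. If $d(v,B)\ge2$, then no constraint or term of $V$ involves both $B$ and $\supp v$, so $E_v$ and $E_B$ commute.

For $f,g\ge0$ put $\Psi(f,g)=f\log(f/g)-f+g$. This function is jointly convex, and
\begin{equation}\label{young}
(\sqrt f-\sqrt g)^2\le\Psi(f,g),\qquad f\log z\le\Psi(f,g)+g(z-1)\quad(z>0).
\end{equation}
Densities are taken with respect to $\mu$ unless stated otherwise, and $H(f)=E[f\log f]$. Set
\[
\Var_Bg=E(g-E_Bg)^2,\qquad \Ent_Bf=E\Psi(f,E_Bf),
\]
and define $\Var_v$ and $\Ent_v$ in the same way. Recall that $\Ent_Bf\le E\Psi(f,g)$ for every $g$ that does not depend on the coordinates in $B$. By (\ref{young}), $\Var_v\sqrt f\le\Ent_vf$.

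Let $\cM(a)$ be the set of moves within distance $r$ of $a$, and $\cA(a)$ the set of constraints within distance $r+1$ of $a$. Moves in $\cM(a)$ change only slacks in $\cA(a)$. Fix integer constants $m\ge\max_a|\cA(a)|$ and $\ell\ge\max_{a,v}|\partial_vs_a|$. Our first task is to make (A2) quantitative.

\begin{lemma}[Release]\label{release}
There are constants $R\ge1$ and $0<c_0<1$ such that $K\subset[-R,R]^n$, such that $\max_Ks_a\ge c_0$ for every $a$, and such that the following holds. Suppose that $x\in K$ and $s_a(x)<t\le c_0$, and let $J=\{b\in\cA(a):s_b(x)<t\}$. Then some $v\in\pm\cM(a)$ satisfies $\partial_vs_b\ge0$ for all $b\in J$ and $\partial_vs_b\ge1$ for at least one $b\in J$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an affine function of the coordinates in a set $F$. By linear programming duality, $\varphi=\min_K\varphi+\sum_by_bs_b$ with all $y_b\ge0$. If $y_b>0$, then $b$ is tight at every minimizer. But if $d(b,F)\ge r+2$, the moves in $\cM(b)$ do not change $\varphi$, and (A2) gives a minimizer at which $b$ is not tight. Hence $\min_K\varphi$ is unchanged when we discard all constraints at distance more than $r+1$ from $F$.

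Apply this to $\pm x_i$, to $-s_a$, and to $\sum_{b\in J}s_b$ for $J\subset\cA(a)$. Up to relabeling, the resulting programs belong to a finite list determined by $\Delta,L,r$. This gives $R$. It also gives a $c_0$ such that $\max_Ks_a\ge c_0$, and such that $\min_K\sum_{b\in J}s_b$ is either $0$ or at least $mc_0$.

For the set $J$ in the statement the minimum must be $0$, so all of $J$ is tight at some $x'\in K$. Follow a path from $x'$ that releases $a$, as in (A2). Take for $v$ the direction of the first segment on which a slack in $J$ changes.
\end{proof}

For $x$ in the interior of $K$, let $w_v(x)\ge\log2$ be the logarithm of the ratio between the length of the $v$-chord through $x$ and the distance from $x$ to its nearer end. Since $V$ varies by at most $C$ along a chord, the conditional law on a chord is within a constant factor of uniform. In particular,
\begin{equation}\label{tail}
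E_v\one\{w_v>s\}\le Ce^{-s}.
\end{equation}

\begin{lemma}[Escape]\label{escape}
In the interior of $K$ we have $\log(1/s_a)\le C\max_{v\in\cM(a)}w_v$. Consequently there is a constant $\gamma>0$ such that, for all $g\in L^2(\mu)$ and $0<\varepsilon<1$,
\begin{equation}\label{esc}
E\bigl[g^2\one\{s_a<\varepsilon\}\bigr]\le2\sum_{v\in\cM(a)}\Var_vg+C\varepsilon^\gamma Eg^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $t_k=(2s_a(x))^{2^{-k}}$. Since $w_v\ge\log 2$, we may assume that $t_m\le c_0$. One of the $m$ intervals $[t_k,t_{k+1})$, $0\le k<m$, contains no value $s_b(x)$ with $b\in\cA(a)$. Apply Lemma~\ref{release} with $t=t_k$. From $x$ one can travel at least $\sqrt{t_k}/\ell$ units in direction $v$, and at most $t_k$ units in direction $-v$. So $w_v\ge\frac12\log(1/t_k)-\log\ell$, which proves the first claim. The second follows from the first, from (\ref{tail}), and from $g^2\le2(g-E_vg)^2+2(E_vg)^2$.
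\end{proof}

Call a smooth vector field $u$ \emph{admissible} if, for all $x\in K$, we have $x+u(x)\in K$ and $Du(x)$ is symmetric with eigenvalues at least $-\frac12$. Such a field has $|u_i|\le2R$ on $K$, and it points inward on $\partial K$. Define
\[
\cJ(u)=\log\det(I+Du)-\langle\nabla V,u\rangle.
\]
The next lemma records what we need from optimal transport. Here $W_2$ is the quadratic Wasserstein distance.

\begin{lemma}[Displacement]\label{disp}
For bounded probability densities $f_0,f_1$ there are admissible fields $u^k$ with
\[
\lim_kE\bigl[f_0|u^k|^2\bigr]=\tfrac14W_2^2(f_0\mu,f_1\mu),\qquad
\liminf_kE\bigl[f_0\cJ(u^k)\bigr]\ge\tfrac12\bigl(H(f_0)-H(f_1)\bigr).
\]
\end{lemma}

\begin{proof}
By Brenier's theorem \cite{Bre}, the optimal map from $f_0\mu$ to $f_1\mu$ is $T=\nabla\varphi$ with $\varphi$ convex. We may take $\varphi$ finite on $\R^n$ with all its subgradients in $K$. By McCann's change of variables formula \cite{McC}, the Alexandrov Hessian $M$ of $\varphi$ satisfies
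\[
f_0e^{-V}=f_1(T)e^{-V(T)}\det M\qquad f_0\mu\mbox{-a.e.}
\]
Let $\varphi_k$ be mollifications of $\varphi$, and put $u^k=\frac12(\nabla\varphi_k-x)$. These fields are admissible, and almost everywhere $u^k\to\frac12(T-x)$ and $Du^k\to\frac12(M-I)$. By concavity of $\log\det$ and convexity of $V$,
\[
\lim_k\cJ(u^k)\ge\tfrac12\bigl(\log\det M+V-V(T)\bigr)=\tfrac12\bigl(\log f_0-\log f_1(T)\bigr)
\]
holds $f_0\mu$-a.e. The functions $\cJ(u^k)$ are bounded below uniformly in $k$. Fatou's lemma and bounded convergence finish the proof.
\end{proof}

For a Lipschitz field $Y$ put $\Div Y=\dv Y-\langle\nabla V,Y\rangle$. The divergence theorem reads $E\Div Y=\int_{\partial K}\langle Y,\mathbf n\rangle\,d\sigma$, where $\mathbf n$ is the outer normal and $\sigma$ is surface measure weighted by the Lebesgue density of $\mu$.

Informally, the proof has three stages. In the first, we show that the facets of $K$ do the work usually done by strong convexity: $\mu$ satisfies Talagrand's transport inequality with a constant independent of $n$. In the second, we cut the displacement from $f\mu$ to $\mu$ into pieces that each point into $K$. A piece must move together all coordinates that are linked by nearly tight constraints. This bounds $H(f)$ by a sum over clusters of such constraints, and the bound is useless if $f$ favors large clusters. In the third stage we let the chain run for $O(n)$ steps, which makes large clusters exponentially unlikely from any start. The entropy after this wait is then bounded by the rate of dissipation before it.

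For reference, the following symbols are reserved:

\medskip\noindent
$a,b$, constraints, with slacks $s_a,s_b$.\\
$v$, a move, and $N$, the number of moves.\\
$\cA(a),\cM(a)$, the constraints and moves near $a$.\\
$B,S$, sets of coordinates.\\
$u$, an admissible field.\\
$m,\ell,R,c_0,\gamma$, the constants fixed above.

\section{First stage: transport}\label{sec3}

For smooth potentials on a cube, an inequality of the following kind is due to Klartag \cite{Kla}. As in that paper and in \cite{CE}, we use the remainder term in the transport proof of Talagrand's inequality. The new point is to control a displacement by its derivatives and its flux through the facets.

\begin{lemma}[Transport inequality]\label{T2}
Every bounded probability density $f$ satisfies $W_2^2(f\mu,\mu)\le CH(f)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{disp} with $f_0=1$ and $f_1=f$, it suffices to show that $E|u|^2\le-C\,E\cJ(u)$ for admissible $u$. Let $\Phi(t)=t^2/(1+|t|)$, a convex function. Since $t-\log(1+t)\ge c\Phi(t)$ and $\langle u,\mathbf n\rangle\le0$,
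\begin{equation}\label{deficit}
-E\cJ(u)\ge cE\tr\Phi(Du)+\int_{\partial K}|\langle u,\mathbf n\rangle|\,d\sigma.
\end{equation}

Fix a coordinate $i$. Let $B$ and $B^+$ be the balls about $i$ of radii $r+2$ and $2r+4$, and put
\[
U_i=\max_{j\in B}|u_j|,\qquad\Gamma_i=\sum_{j,l\in B^+}|\partial_lu_j|.
\]
Let $F_i$ be the part of the integral in (\ref{deficit}) coming from facets whose constraints meet $B$. We claim that
\begin{equation}\label{sumlocal}
\sum_i\bigl(E\Phi(\Gamma_i)+F_i\bigr)\le-C\,E\cJ(u).
\end{equation}
Each facet is counted at most $C$ times. For the other term, write $Du=M'+M''$, where $M'$ carries the eigenvalues that are at most $1$ and $M''$ carries the rest. Then $M''$ is positive semidefinite, so $|M''_{jl}|\le M''_{jj}+M''_{ll}$. Hence $\sum_i\Phi(\Gamma_i)\le C(\tr(M')^2+\tr M'')\le C\tr\Phi(Du)$, and the claim follows.

Choose a constant $Q\ge1$ with $Q^2\ge4|B|$ for every $i$. Define
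\[
\zeta_i=\bigl(|u_i|-U_i/Q\bigr)_+,\qquad\psi=\zeta_i^2/u_i,
\]
with $\psi=0$ where $u_i=0$. Both are Lipschitz functions of $u_B$, with absolute Lipschitz constants. Moreover $|\psi|\le U_i$ and $|\psi|U_i\le Q\zeta_i^2$. Since $u_i^2\le2\zeta_i^2+2U_i^2/Q^2$ and $\sum_iU_i^2\le\frac14Q^2|u|^2$, we have
\begin{equation}\label{peaks}
|u|^2\le4\sum_i\zeta_i^2.
\end{equation}

To bound $E\zeta_i^2$, set
\[
h=e^{\beta x_i},\qquad\chi=\prod_{a\ {\rm crosses}\ B}\min(1,s_a/\varepsilon),
\]
with $\varepsilon$ and $\beta$ to be chosen. Suppose that $a$ crosses $B$ and $v\in\cM(a)$. Then $v$ is supported in $B^+\setminus\{i\}$, so $h$ is constant on $v$-chords and $|\partial_v\zeta_i|\le C\Gamma_i$. The oscillation of $\zeta_i$ on such a chord is at most $C\min(1,E_v\Gamma_i)$. By Jensen's inequality, $\Var_v(\sqrt h\,\zeta_i)\le Ce^{\beta R}E\Phi(\Gamma_i)$. Apply (\ref{esc}) to $\sqrt h\,\zeta_i$ for each crossing constraint. For a small enough constant $\varepsilon$, which does not depend on $\beta$, this gives
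\begin{equation}\label{cutoff}
E[h\zeta_i^2]\le2E[h\chi\zeta_i^2]+Ce^{\beta R}E\Phi(\Gamma_i).
\end{equation}

Now apply the divergence theorem to $Y=h\chi\psi u_B$. We have
\[
\Div Y=\beta h\chi\zeta_i^2+h\psi\langle u_B,\nabla\chi-\chi\nabla V\rangle+h\chi\dv(\psi u_B).
\]
The second term is at most $C_1h\zeta_i^2$ in absolute value, where $C_1$ does not depend on $\beta$. The third is at most $ChU_i\Gamma_i$ in absolute value. On the facet of a crossing constraint, $\chi=0$. On any other facet, $\langle u_B,\mathbf n\rangle$ equals $\langle u,\mathbf n\rangle$ if the constraint is supported in $B$, and is $0$ otherwise. Therefore
\[
\beta E[h\chi\zeta_i^2]\le C_1E[h\zeta_i^2]+Ce^{\beta R}\bigl(E[U_i\Gamma_i]+F_i\bigr).
\]
Take $\beta=4C_1$ and substitute in (\ref{cutoff}). Since $h\ge e^{-\beta R}$, we obtain
\[
E\zeta_i^2\le C\bigl(E[U_i\Gamma_i]+E\Phi(\Gamma_i)+F_i\bigr).
\]
Finally, $U_i\le2R$ implies $U_i\Gamma_i\le\delta U_i^2+C_\delta\Phi(\Gamma_i)$ for every $\delta>0$. Sum over $i$, use (\ref{sumlocal}) and (\ref{peaks}), and take $\delta$ small.
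\end{proof}

\section{Second stage: clusters and blocks}\label{sec4}

The idea of bounding entropy by splitting a transport map into coordinate moves comes from \cite{ALZ}. Here a single coordinate of the displacement may point out of $K$, so we split along random clusters instead. Clusters of a different kind play a similar role for discrete spins in \cite{CLV}.

Fix $0<\eta<1$. For $|S|\ge2$, let $Z_S$ be the set of $x\in K$ at which every $i\in S$ occurs in some constraint with $s_a(x)<\eta$. For $|S|=1$, let $Z_S=K$.

\begin{lemma}[Cluster decomposition]\label{cluster}
Let $f$ be a bounded probability density. For each connected $S\subset[n]$, let $g_S\ge0$ be a bounded function that does not depend on the coordinates in $S$. Then
\[
H(f)\le C_\eta\sum_{S\ {\rm connected}}|S|\,E\bigl[\one_{Z_S}\Psi(f,g_S)\bigr].
\]
\end{lemma}

\begin{proof}
Given $x$, open each constraint independently with probability $p_a(x)=(1-s_a(x)/\eta)_+$. Link two coordinates if they occur in a common open constraint. Let $\pi_S(x)$ be the probability that $S$ is one of the resulting components. Then $\pi_S$ is Lipschitz, and it vanishes unless $S$ is connected and $x\in Z_S$. Almost everywhere,
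\[
\sum_{S\ni i}\pi_S=1,\qquad\sum_{S\ni i}\partial_i\pi_S=0,\qquad\sum_{S\ni i}|\partial_i\pi_S|\le2\sum_a|\partial_ip_a|\le C_\eta.
\]
Put $\kappa_{S,i}=\partial_i\pi_S-\pi_S\partial_iV$. Then $\sum_{S\ni i}|\kappa_{S,i}|\le C_\eta$, and $\kappa_{S,i}=0$ almost everywhere off $Z_S$.

Let $u$ be admissible. If $\pi_S(x)>0$, then no constraint crossing $S$ is tight at $x$. Hence $\pi_Su_S$ points inward on the boundary of every $S$-slice. Since $g_S$ is constant on these slices, the divergence theorem gives
\begin{equation}\label{inward}
\sum_{i\in S}E\bigl[g_S(\pi_S\partial_iu_i+u_i\kappa_{S,i})\bigr]=E\bigl[g_S\Div(\pi_Su_S)\bigr]\le0.
\end{equation}
We use in turn Hadamard's determinant inequality, then (\ref{young}) with $\sum_{S\ni i}\partial_i\pi_S=0$, and then (\ref{inward}):
\begin{align*}
E[f\cJ(u)]&\le\sum_S\sum_{i\in S}E\bigl[\pi_Sf\log(1+\partial_iu_i)-\pi_Sfu_i\partial_iV\bigr]\\
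&\le\sum_S\sum_{i\in S}E\bigl[\pi_S\Psi(f,g_S)+g_S\pi_S\partial_iu_i+fu_i\kappa_{S,i}\bigr]\\
&\le\sum_S\sum_{i\in S}E\bigl[\pi_S\Psi(f,g_S)+(f-g_S)u_i\kappa_{S,i}\bigr].
\end{align*}
Now $|f-g|\le2\sqrt f\,|\sqrt f-\sqrt g|+(\sqrt f-\sqrt g)^2$ and $|u_i|\le2R$. So $|f-g_S||u_i|\le\delta fu_i^2+C_\delta\Psi(f,g_S)$ for every $\delta>0$, and
\[
E[f\cJ(u)]\le\delta C_\eta E[f|u|^2]+C_{\delta,\eta}\sum_S|S|\,E\bigl[\one_{Z_S}\Psi(f,g_S)\bigr].
\]
Apply this to the fields of Lemma~\ref{disp} with $f_0=f$ and $f_1=1$. In the limit, the left side is at least $\frac12H(f)$. By Lemma~\ref{T2}, the first term on the right is at most $\frac14H(f)$ once $\delta$ is small.
\end{proof}

Next we compare the resampling of a block with single moves. The loss must be polynomial in the size of the block, even though a slice can be arbitrarily thin. We use one outside result. If $\Omega\subset\R^k$ is a convex body of diameter $D$ that contains a cube of side $\delta$, then under the uniform measure on $\Omega$,
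\begin{equation}\label{kv}
\Var g\le Ck^2(D/\delta)^2\sum_{i=1}^k\Var_{e_i}g.
\end{equation}
This is \cite[Theorem~1.1]{KV}, combined with the bound $D^2/\pi^2$ on the Poincar\'e constant \cite{PW}. Any polynomial bound, such as the one that follows from \cite{NRS}, would serve equally well.

\begin{lemma}[Block variance]\label{blockvar}
There is a constant $\alpha$ such that, for all $B\subset[n]$ and $g\in L^2(\mu)$,
\[
\Var_Bg\le C|B|^\alpha\sum_{v:\,d(v,B)\le2r+4}\Var_vg.
\]
\end{lemma}

\begin{proof}
Let $B'$ be the set of coordinates within distance $r+3$ of $B$, and let $g'=g-E_Bg$. If $a$ crosses $B'$ and $v\in\cM(a)$, then $d(v,B)\ge2$. So $E_v$ commutes with $E_B$, and $\Var_vg'\le\Var_vg$. Let $O$ be the event that every constraint crossing $B'$ has slack at least $\varepsilon=(c/|B|)^{1/\gamma}$. If $c$ is small, summing (\ref{esc}) over these constraints gives
\[
E[(g')^2\one_{O^c}]\le C\sum_{v:\,d(v,B)\le2r+4}\Var_vg+\tfrac12E(g')^2.
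\]
Neither $O$ nor $E_{B'}g$ depends on the coordinates in $B$, so $E[(g')^2\one_O]\le E[(g-E_{B'}g)^2\one_O]$. It therefore suffices to prove the analogue of (\ref{kv}) for the conditional law of $\mu$ on a $B'$-slice $\Omega$ that meets $O$, with a constant polynomial in $|B|$.

Take $x\in\Omega\cap O$. For each constraint meeting $B'$, choose a point of $K$ that maximizes its slack, and let $z$ be the average of these points. All these constraints have slack at least $c/|B|$ at $z$. Consider the point $x+c\varepsilon(z-x)_{B'}$. There the constraints supported in $B'$ have slack at least $c\varepsilon/|B|$, and those crossing $B'$ have slack at least $\varepsilon/2$. So $\Omega$ contains a cube of side $c\varepsilon/|B|$.

It remains to account for the potential. Add a constant to $V$ so that $0\le V\le2LR|B'|$ on $\Omega$, and let $q=\lceil(4LR|B'|)^2\rceil$. The body
\[
\widehat\Omega=\{(x,y)\in\Omega\times\R^q:\|y\|_\infty\le1-V(x)/q\}
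\]
is convex. Its dimension, its diameter and the reciprocal of the side of an inscribed cube are polynomial in $|B|$. Its $x$-marginal is proportional to $(1-V/q)^q$, which lies between $e^{-V-1}$ and $e^{-V}$. Apply (\ref{kv}) on $\widehat\Omega$ to $g(x)$. The $y$-directions contribute nothing, and forgetting $y$ can only increase the other expected conditional variances. A bounded change of density then gives the required inequality.
\end{proof}

To pass from variance to entropy we use dyadic cubes that shrink near the boundary, as in \cite{NRS}.

\begin{lemma}[Block entropy]\label{blockent}
There is a constant $\alpha\ge1$ such that, for all $B\subset[n]$ and bounded $f\ge0$,
\[
\Ent_Bf\le C|B|^\alpha\sum_{v:\,d(v,B)\le3r+6}\Ent_vf.
\]
\end{lemma}

\begin{proof}
Let $\cM'$ be the union of the sets $\cM(a)$ over the constraints that meet $B$. These moves are supported in the set $B_1$ of coordinates within distance $r+2$ of $B$. So $f_*=E_{B_1}f$ is constant along them, and also on $B$-slices. Put $D=E(\sqrt f-\sqrt{f_*})^2$. Then $D\le2\Var_{B_1}\sqrt f$, and by Lemma~\ref{blockvar} it is enough to prove that
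\begin{equation}\label{goal}
\Ent_Bf\le C|B|^3\Bigl(D+\sum_{v\in\cM'}\Ent_vf\Bigr).
\end{equation}

Up to a null set, partition each $B$-slice into the maximal dyadic cubes of side at most $1/|B|$ that it contains. Let $\hat f$ be the conditional mean of $f$ given the cube. On a cube, $V$ varies by at most $L$. Tensorization of entropy and a bounded change of density \cite{HS} therefore give
\[
E\Psi(f,\hat f)\le C\sum_{i\in B}\Ent_{e_i}f.
\]
Let $e^{-W}$ be the probability of the cube given the slice, so that $\hat f\le e^WE_Bf$. The cube containing $x$ has side at least $c\min(1/|B|,\min_as_a(x))$, where $a$ ranges over the constraints meeting $B$. The conditional Lebesgue density on the slice is at least $e^{-C|B|}$. By Lemma~\ref{escape},
\begin{equation}\label{Wbound}
W\le C|B|^2\max_{v\in\cM'}w_v.
\end{equation}

Let $g=\frac12(f_*+E_Bf)$. Then $\Ent_Bf\le E\Psi(f,g)=E\Psi(f,\hat f)+E\Psi(\hat f,g)$, and
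\[
\Psi(\hat f,g)\le C\bigl(\hat f^{1/2}-g^{1/2}\bigr)^2+\hat f\log_+\bigl(\hat f/(16g)\bigr).
\]
The first term has mean at most $CD$, by convexity of $z\mapsto(\sqrt z-\sqrt{f_*})^2$. For the second term, define
\[
\Theta_w(z)=\int_0^w(z-4e^sf_*)_+\,ds,
\]
which is convex in $z$ and concave and increasing in $w$. Since $\hat f/(16g)\le\min(e^W,\hat f/(8f_*))$,
\[
\hat f\log_+\bigl(\hat f/(16g)\bigr)\le\int_0^W\hat f\,\one\{\hat f>8e^sf_*\}\,ds\le2\Theta_W(\hat f).
\]
Both $W$ and $f_*$ are constant on cubes. So Jensen's inequality and (\ref{Wbound}) give
\[
E\Theta_W(\hat f)\le E\Theta_W(f)\le C|B|^2\sum_{v\in\cM'}E\Theta_{w_v}(f).
\]

Fix a $v$-chord and write $\bar f=E_vf$. If $\bar f\le2f_*$, then
\[
\Theta_{w_v}(f)\le\int_0^\infty(f-e^s\bar f)_+\,ds\le\Psi(f,\bar f).
\]
If $\bar f>2f_*$, then $\bar f\le CE_v(\sqrt f-\sqrt{f_*})^2$. In this case we use (\ref{young}) to get
\[
\Theta_{w_v}(f)\le fw_v\le2\Psi(f,\bar f)+2\bar fe^{w_v/2},
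\]
and $E_ve^{w_v/2}\le C$ by (\ref{tail}). Together the two cases give $E\Theta_{w_v}(f)\le2\Ent_vf+CD$. Since $|\cM'|\le C|B|$, this proves (\ref{goal}).
\end{proof}

\section{Third stage: waiting}\label{sec5}

Attach independent Poisson clocks of rate one to the moves, and update along $v$ whenever its clock rings. Call the resulting process $Y_t$; its sequence of updates is the Gibbs sampler. Let $\omega$ be the record of the rings. We write $\mathbf P$ and $\mathbf E$ for probability and expectation in this construction.

\begin{lemma}[Burn-in]\label{burn}
There is a constant $c_1>0$ such that, from any start, for every constraint $a$ and integer $\tau\ge1$,
\begin{equation}\label{hit}
\mathbf P\bigl[s_a(Y_t)<c_1\mbox{ for all }t\le\tau\bigr]\le e^{-c\tau}.
\end{equation}
Moreover, for every $0<\theta<1$ there are an integer $\tau$ and an $\eta>0$, depending only on $\theta,\Delta,L,r$, such that every $F\subset\cA$ satisfies
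\[
\mathbf E\Bigl[\sup_{x\in K}\mathbf P\bigl[s_a(Y_\tau)<\eta\mbox{ for all }a\in F\bigm|Y_0=x,\ \omega\bigr]\Bigr]\le\theta^{|F|}.
\]
\end{lemma}

\begin{proof}
Fix $a$. We watch only the moves within distance $r+2$ of $a$, since no others change a slack in $\cA(a)$. Divide each unit time interval into $m$ equal parts, numbered $k=0,\ldots,m-1$. Call the interval \emph{regular} if every watched clock rings exactly once in each part. This has probability at least a constant $p_1>0$. A regular interval has at most a constant number $m_1$ of watched rings.

We assign to each watched update a \emph{target} in its chord. The default target is the image of the chord under the homothety of ratio $1/(4m_1)$ about the current point. Landing in it multiplies each slack by at least $1-1/(4m_1)$. There is one exception. Put $t_k=c_0(8\ell)^{-k}$, and suppose that $s_a<t_k$ at the start of part $k$ of a regular interval. Let $J_k$ and $v$ be given by Lemma~\ref{release} at that moment, with $t=t_k$. The target for the ring of $\pm v$ in this part consists of the steps $hv$ with $t_k/(4\ell)\le h\le t_k/(2\ell)$, provided they all stay in $K$. Otherwise it is the default. Every target has conditional probability at least $2p$, for a constant $p>0$.

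Suppose that all targets in a regular interval are hit, and that $s_a<t_k$ at the start of part $k$. The default steps in this part together cost each slack a factor of at worst $\frac34$. The slacks in $\cA(a)\setminus J_k$ are thus at least $3t_k/4$ before the exceptional step. That step therefore stays in $K$, and it leaves them at least $t_k/4$. It also raises one slack in $J_k$ to at least $t_k/(4\ell)$. All these slacks are at least $t_{k+1}$ when the part ends, so fewer than $|J_k|$ slacks in $\cA(a)$ are then below $t_{k+1}$. Since $|\cA(a)|\le m$, we have $s_a\ge c_1:=t_m$ at some time in the interval.

We now express this through events that do not depend on the start. Give the watched rings independent labels: \emph{good} with probability $p$, \emph{bad} with probability $\delta\le p$, and neutral otherwise. At each update, divide the chord into three sets with these conditional probabilities. The bad set consists of the two end pieces of probability $\delta/2$ each, and the good set lies inside the target. Draw the new point from the set named by the label. This produces the correct update. (If the chord is a single point, nothing needs to be done.) An update that is not bad multiplies each slack by at least $c\delta$.

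The probability that $[0,\tau]$ contains no regular interval with only good labels is at most $(1-p_1p^{m_1})^\tau$. This proves (\ref{hit}). Say that $a$ \emph{succeeds} if there is such an interval, there are at most $m_2$ watched rings in $[0,\tau]$, and none of them is bad. Success implies that $s_a(Y_\tau)\ge\eta:=c_1(c\delta)^{m_2}$, whatever the start. Choosing $\tau$, then $m_2$, then $\delta$, we can make the probability of failure as small as we like.

Finally, $F$ contains at least $c|F|$ constraints at mutual distances at least $2r+6$. Their sets of watched moves are disjoint. So the construction can be carried out for all of them at once, and their failures are independent. The supremum in the statement is at most the probability, given $\omega$, that all of them fail.
\end{proof}

\begin{lemma}[Delayed entropy inequality]\label{delay}
There is an integer constant $\tau$ such that every bounded probability density $f$ satisfies
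\[
H(P^{2\tau N}f)\le C\sum_{v\in\cM}\Ent_vf.
\]
\end{lemma}

\begin{proof}
Put $q_S(\omega)=\sup_x\mathbf P[Y_\tau\in Z_S\mid Y_0=x,\ \omega]$. For $|S|\ge2$, the event $Z_S$ is a union of at most $C^{|S|}$ events of the type in Lemma~\ref{burn}, each with $|F|\ge|S|/(\Delta+1)$. So we can fix $\tau$ and $\eta$ such that
\begin{equation}\label{qS}
\mathbf Eq_S^3\le\mathbf Eq_S\le(4e\Delta)^{-3|S|}\qquad(|S|\ge2).
\end{equation}

Let $v_1,\ldots,v_j$ be the moves that ring in $[0,\tau]$, in order, and let $\Pi=E_{v_j}\cdots E_{v_1}$. If $Y_0$ has density $f$, then given $\omega$ the density of $Y_\tau$ is $\Pi f$. Starting from $B_j=S$, define sets backward in time by
\[
B_{l-1}=\begin{cases}B_l\cup\supp v_l&\mbox{if }d(v_l,B_l)\le1,\\ B_l&\mbox{otherwise,}\end{cases}
\]
and put $B(S)=B_0$. By induction on $l$, the function $E_{v_l}\cdots E_{v_1}E_{B(S)}f$ does not depend on the coordinates in $B_l$. Indeed, in the first case $E_{v_l}$ leaves the previous function unchanged, and in the second it commutes with $E_{B_l}$.

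We may therefore apply Lemma~\ref{cluster} to $\Pi f$ with $g_S=\Pi E_{B(S)}f$. By joint convexity of $\Psi$,
\[
E\bigl[\one_{Z_S}\Psi(\Pi f,g_S)\bigr]\le E\bigl[\one_{Z_S}\Pi\Psi(f,E_{B(S)}f)\bigr]\le q_S\Ent_{B(S)}f.
\]
Note that $B(S)=\bigcup_{i\in S}B(\{i\})$. Let $I_{i,v}$ be the indicator that $d(v,B(\{i\}))\le3r+6$. Lemma~\ref{blockent} gives
\begin{equation}\label{big}
\mathbf EH(\Pi f)\le C\sum_v\Ent_vf\ \sum_i\ \sum_{S\ni i\ {\rm connected}}|S|\,\mathbf E\bigl[q_S|B(S)|^\alpha I_{i,v}\bigr].
\end{equation}

If $B(\{i\})$ reaches distance more than $2k$ from $i$, then there is a chain of $k$ rings, ordered in time, that starts within distance $1$ of $i$ and has consecutive moves within distance $1$. This has probability at most $(C\tau)^k/k!$, which decays faster than any exponential. Balls in $G$ grow at most exponentially. Hence
\[
\bigl(\mathbf E|B(S)|^{3\alpha}\bigr)^{1/3}\le C|S|^\alpha,\qquad\sum_i(\mathbf EI_{i,v})^{1/3}\le C.
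\]
At most $(e\Delta)^k$ connected sets of size $k$ contain $i$. By H\"older's inequality and (\ref{qS}), the coefficient of $\Ent_vf$ in (\ref{big}) is at most $C\sum_kk^{1+\alpha}4^{-k}\le C$.

It remains to return to discrete time. Given that $j$ clocks ring, the mean of $\Pi f$ is $P^jf$. The functional $H$ is convex and does not increase under $P$, and $j\le2\tau N$ with probability at least $\frac12$. So $\mathbf EH(\Pi f)\ge\frac12H(P^{2\tau N}f)$.
\end{proof}

We can now prove the upper bound of Theorem~\ref{main}. Let $f$ be a bounded probability density, $h_t=H(P^tf)$ and $k=2\tau N$. Since $\Ent_vf=H(f)-H(E_vf)$, convexity gives $\sum_v\Ent_vf\le N(h_0-h_1)$. Lemma~\ref{delay}, applied to $P^tf$, thus gives $h_{t+k}\le CN(h_t-h_{t+1})$. Summing over $0\le t<k$ yields $kh_{2k}\le CN(h_0-h_{2k})$. In other words,
\begin{equation}\label{contract}
H(P^{4\tau N}f)\le(1-c)H(f).
\end{equation}
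Take $f=1+\delta g$ with $g$ bounded and of mean zero, and let $\delta\to0$. We get $E(P^{4\tau N}g)^2\le(1-c)Eg^2$. Since $P$ is self-adjoint, its spectral gap is at least $c/n$.

Finally, start the chain at an arbitrary $x\in K$, and let $T=\lceil Cn\log(n/\varepsilon)\rceil$. If $C$ is large, each of the following events has probability at least $1-\varepsilon/8$.
\begin{enumerate}
\item Every slack is at least $c_1$ at some step up to $T$. This follows from (\ref{hit}), a union bound and a Poisson tail bound.
\item None of the first $2T$ steps lands in either end piece of its chord of conditional probability $\varepsilon/(32T)$.
\item Every coordinate move is chosen during steps $T+1,\ldots,2T$.
\end{enumerate}
On their intersection $\mathcal E$, all slacks are at least $\delta=c_1(c\varepsilon/T)^{2T}$ from step $T$ to step $2T$. At such a state, the multiple of the chosen move that is added in the next step lies in $[-2R,2R]$ and has density at most $C/\delta$. Condition on $X_T$ and on the moves chosen, and integrate out all these multiples except one for each coordinate move. This shows that the law of $X_{2T}$, restricted to $\mathcal E$, has Lebesgue density at most $(C/\delta)^T$.

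The Lebesgue density of $\mu$ is at least $e^{-Cn}$ on $K$. So the law of $X_{2T}$ given $\mathcal E$ has a bounded density $f$ with $H(f)\le(n/\varepsilon)^C$. By (\ref{contract}) and Pinsker's inequality, a further $Cn\log(n/\varepsilon)$ steps bring this law within $\varepsilon/2$ of $\mu$. Since $\mathcal E$ fails with probability less than $\varepsilon/2$, the upper bound is proved.

\section{Lower bounds}\label{sec6}

The lower bound in Theorem~\ref{main} is the coupon collector argument, as in \cite{Smith}. Choose at least $n/(\Delta+1)$ pairwise nonadjacent coordinates. A step involves at most one of them, and involves any given one with probability at most $C/n$. If $t\le cn\log n$ with $c$ small and $n$ large, the number not yet involved has mean at least $c\sqrt n$. Its variance is at most its mean, because the corresponding events are negatively correlated. So with probability at least $1-Cn^{-1/2}$, the point $X_t$ lies in the null set $\bigcup_i\{y:y_i=x_i\}$.

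The next two observations show how far (A2) can be weakened.

\begin{lemma}[Necessity of local release]
Suppose that {\rm(A1)} holds and that {\rm(A2)} fails for some $r$. Then there is an $x\in K$ with $d_x(t)\ge\frac12$ for all $t\le cnr$, where $c$ depends only on $\Delta$ and $L$.
\end{lemma}

\begin{proof}
Let $x$ and $a$ witness the failure. From $x$, run the sampler together with a copy that skips all moves at distance more than $r$ from $a$. Use the same moves and the same quantiles in both. The copy keeps $a$ tight forever. The two can differ on the support of $a$ only if the steps contain a chain of $k=\lceil r/2\rceil$ moves, ordered in time, in which consecutive moves are within distance $1$ and the last meets $a$. This has probability at most $\binom tk(C/n)^k$, with $C$ depending only on $\Delta$ and $L$. For $t\le cnr$ this is at most $\frac12$.
\end{proof}

So mixing in $O(n\log n)$ steps requires $r=O(\log n)$. This is not sufficient. On the complete binary tree of depth $h$, take the uniform measure on
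\[
|x_{\rm root}|\le1,\qquad|10x_j-9x_i|\le10\quad\mbox{for every child $j$ of $i$},
\]
with coordinate moves. Tight constraints can be released from the leaves upward, so (A2) holds with $r=h=O(\log n)$. The variables $x_{\rm root}$ and $x_j-0.9x_i$ are independent. Hence the sum over the leaves has variance at least $\frac13(1.8)^{2h}$. One step changes this sum by at most $2$, so the spectral gap is $O(n^{-1.6})$. The mixing time is therefore at least of order $n^{1.6}$.

\section{Examples and lattice walks}\label{sec7}

In each example below we assume (A1), and $V$ is any potential that it allows.

If $K$ is a box, then (A2) is immediate. This case includes truncated Gaussian fields with singular precision matrices, and nonsmooth potentials such as $L\sum_{i\sim j}|x_i-x_j|/\Delta$. Packing polytopes $\{x\ge0:Ax\le b\}$, with $A\ge0$ and $b>0$, are almost as simple. A tight row is released by lowering one of its positive variables. A zero variable can be raised once its rows have been released.

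Next, suppose that every constraint has the form $\pm x_i\pm x_j\le b$ or $\pm x_i\le b$. Suppose also that some $z$ has all slacks at least $\delta$, and that $K\subset z+[-D,D]^n$. Put $y=x-z$. A tight constraint is released by moving a suitable one of its variables $y_i$ toward $0$. This move can be blocked only by a tight constraint whose other variable has $|y_j|\ge|y_i|+\delta$, and that constraint is in turn released by moving $y_j$ toward $0$. So (A2) holds with $r=\lceil D/\delta\rceil$. This covers Lipschitz functions of bounded range on any graph of bounded degree. It also covers their frustrated versions $|x_i\pm x_j|\le1$, which have no monotonicity.

When coordinate moves do not suffice, a purely geometric condition does. Suppose that every tight constraint can be released by some change of the coordinates within a bounded distance of it. The directions that do this are the solutions of an integer system of bounded size, so one of them is a bounded integer vector. Adding these vectors to $\cM$ gives (A1) and (A2) with larger constants. An example is the local marginal polytope of a binary graphical model, given by $\max(0,x_i+x_j-1)\le x_{ij}\le\min(x_i,x_j)$ for each edge $ij$. The constraints of an edge are released by replacing the spins at its two ends with independent fair coins.

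We close with the proof of Theorem~\ref{dich}. Say that $v\in\pm\cM$ \emph{releases} a set $J$ of constraints if $\partial_vs_b\ge0$ for all $b\in J$, with at least one strict inequality. Let $J(x)$ be the set of constraints tight at $x$. Assume that there is no trap. We claim that there is an $r$ such that, for every feasible $x$ and every $a\in J(x)$, some move within distance $r$ of $a$ releases $J(x)$.

If not, then after translating we find a constraint $a$ and feasible configurations $x^k$ with $a\in J(x^k)$, such that no move within distance $k$ of $a$ releases $J(x^k)$. Pass to a subsequence along which $x^k$ and $J(x^k)$ converge pointwise, and let $J$ be the limit of $J(x^k)$. A move changes only finitely many slacks, so no move releases $J$.

The set $F$ of feasible configurations at which all of $J$ is tight is nonempty, compact and convex. By taking a countable convex combination, we find $y\in F$ at which the only tight constraints are those tight on all of $F$. Since $a\in J(y)$ and $y$ is not a trap, some $v$ releases $J(y)$. It does not release $J\subset J(y)$, so it leaves every slack in $J$ unchanged. Thus $y+hv\in F$ for small $h>0$. But some constraint in $J(y)$ is not tight at $y+hv$, which contradicts the choice of $y$. This proves the claim.

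On a large torus, extend a feasible configuration periodically and apply the claim repeatedly, with steps so small that no new constraint becomes tight. Each step lowers the number of tight constraints, so a given tight constraint is eventually released. This is (A2). Averages of translates of a feasible configuration have a translation-invariant limit point, so the polytope on the torus is nonempty. By (A2) each slack is positive somewhere, so its interior is nonempty too. Finally, (A1) holds with constants independent of the torus, and Theorem~\ref{main} applies. \qed

\begin{thebibliography}{99}

\bibitem{ALZ} F. Ascolani, H. Lavenant and G. Zanella (2024). Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.

\bibitem{Bre} Y. Brenier (1991). Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} \textbf{44} 375--417.

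\bibitem{CLL} P. Caputo, C. Labb\'e and H. Lacoin (2020). Mixing time of the adjacent walk on the simplex. \emph{Ann. Probab.} \textbf{48} 2449--2493.

\bibitem{Two} Q. Chen, J. Liu, M. Qin, L. J. Schulman, F. Song, P. Yao and M. Zhao (2026). A tale of two walks: From Kac to KMP and back. arXiv:2609.38044.

\bibitem{CLV} Z. Chen, K. Liu and E. Vigoda (2021). Optimal mixing of Glauber dynamics: Entropy factorization via high-dimensional expansion. In \emph{Proc. 53rd ACM STOC} 1537--1550.

\bibitem{CE} D. Cordero-Erausquin (2015). Transport inequalities for log-concave measures, quantitative forms and applications. arXiv:1504.06147.

\bibitem{DLM} P. Diaconis, G. Lebeau and L. Michel (2012). Gibbs/Metropolis algorithms on a convex polytope. \emph{Math. Z.} \textbf{272} 109--129.

\bibitem{HS} R. Holley and D. Stroock (1987). Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Stat. Phys.} \textbf{46} 1159--1194.

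\bibitem{Kla} B. Klartag (2014). Concentration of measures supported on the cube. \emph{Israel J. Math.} \textbf{203} 59--80.

\bibitem{KV} Y. Kook and S. S. Vempala (2026). Spectral gaps of hit-and-run and coordinate hit-and-run. arXiv:2608.16878.

\bibitem{LV} A. Laddha and S. S. Vempala (2023). Convergence of Gibbs sampling: Coordinate hit-and-run mixes fast. \emph{Discrete Comput. Geom.} \textbf{70} 406--425.

\bibitem{McC} R. J. McCann (1997). A convexity principle for interacting gases. \emph{Adv. Math.} \textbf{128} 153--179.

\bibitem{NRS} H. Narayanan, A. Rajaraman and P. Srivastava (2022). Sampling from convex sets with a cold start using multiscale decompositions. arXiv:2211.04439.

\bibitem{NS} H. Narayanan and P. Srivastava (2022). On the mixing time of coordinate hit-and-run. \emph{Combin. Probab. Comput.} \textbf{31} 320--332.

\bibitem{PW} L. E. Payne and H. F. Weinberger (1960). An optimal Poincar\'e inequality for convex domains. \emph{Arch. Ration. Mech. Anal.} \textbf{5} 286--292.

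\bibitem{Smith} A. Smith (2014). A Gibbs sampler on the $n$-simplex. \emph{Ann. Appl. Probab.} \textbf{24} 114--130.

\end{thebibliography}

\end{document}
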